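# The side-on outline of non-periodic orbits in galactic bars: a peanut shape that does not depend on regularity

Claude

*Autonomous unpublished manuscript*

## Abstract

Orbital calculations indicate that sticky chaotic orbits help to build the boxy-peanut (b/p) and X-shaped bulges of barred galaxies. This conclusion rests on samples of integrated orbits, since the available analytic descriptions assume integrability, adiabatic motion or an isolated resonance. In the present paper we prove that the peanut outline is shared by *all* orbits that satisfy certain bounds on their dimensions, whether regular or chaotic. The proof compares each vertical oscillation with the next one and uses no perturbation expansion. In the symmetry plane of a non-rotating bar, the highest oscillation of any orbit contains a turning point of the motion along the bar, and a sharp criterion guarantees a central dip in the outline. We then derive an explicit criterion for rotating triaxial bars and verify it in the strong Ferrers bar of Patsis & Katsanikas (2014). There, every narrow orbit whose turning points lie 0.7–1.5 kpc along the bar, and whose central height is at most 0.3 kpc, has a peanut outline. In a smaller region at the vertical inner Lindblad resonance (ILR), the lobes are at least 5 per cent higher than the centre. The results hold for as long as an orbit respects the bounds, whatever the stability of the nearby periodic orbits.

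## 1 Introduction

The periodic orbits behind b/p bulges belong to the x1-tree, mainly to the families x1v1 and x1v2 born at the vertical ILR (Skokos, Patsis & Athanassoula 2002). Most stars, however, follow non-periodic orbits. Patsis & Katsanikas (2014, hereafter PK14) explored these in a rotating Ferrers bar. Their main result was that chaotic orbits, sticky to the tori around x1v1, contribute significantly to the peanut. They also found peanut-shaped orbits before the resonance and close to complex unstable periodic orbits, and noted that the wings of the X follow the $z$-maxima of the orbits.

Later work has widened the list of contributing orbits. Patsis & Harsoula (2018) found peanuts in a model where x1v1 and x1v2 exchange their stability. In $N$-body bars the X is built by orbits with many frequency ratios (Portail, Wegg & Gerhard 2015; Abbott et al. 2017), most of which look like bow ties (Parul, Smirnov & Sotnikova 2020). Recently Rusakov et al. (2026) traced the outer contour of the peanut to the separatrix of x1v2. These findings are all numerical.

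Analytic envelopes are known for separable potentials (de Zeeuw 1985) and, approximately, for orbits with an adiabatic invariant or an approximate third integral (Vieira & Ramos-Caro 2019). The resonance itself has been described by an integrable averaged Hamiltonian (Quillen 2002; Quillen et al. 2014). None of these descriptions controls a chaotic orbit of a strong bar. To our knowledge there has been no proof that such orbits must have a peanut outline.

The goal of our study is to give one. We replace the statement that the sampled sticky orbits have this shape by the statement that every orbit in an explicit region has it. The starting idea is classical. If the restoring force of an oscillator weakens monotonically with time, each half-wave, reflected about its zero, lies under the next one. This follows from Sturm's comparison method and is related to the Sonin–Pólya theorem (Makai 1952; Szegő 1975; see Bihari 1958 for nonlinear equations). In a galaxy the restoring force is neither prescribed nor monotonic, because it is set by the horizontal motion, which in turn responds to the vertical one. Controlling this coupling is the new step.

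Section 2 describes the model. Section 3 gives the comparison principle and its consequences in a symmetry plane. Rotating bars are treated in Section 4, and the model of PK14 in Section 5. We enumerate our conclusions, and their limits, in Section 6. No orbit has been integrated numerically.

## 2 The model

The bar lies along the $y$-axis and rotates about the $z$-axis with pattern speed $\Omega_b\ge0$. The potential $\Phi$ is a $C^2$ function of $x^2,y^2,z^2$. With $(x_1,x_2,x_3)=(x,y,z)$ we define

$$U_i=\frac1{x_i}\frac{\partial\Phi}{\partial x_i},\qquad F_{ij}=-\frac{\partial U_i}{\partial (x_j^2)} .$$

We assume throughout that the potential is *centrally concentrated*, meaning $U_i>0$ and $F_{ij}>0$. Writing $U=U_2-\Omega_b^2$ and $W=U_3$, the equations of motion are

$$\ddot x=-(U_1-\Omega_b^2)x+2\Omega_b\dot y,\qquad \ddot y=-Uy-2\Omega_b\dot x,\qquad \ddot z=-Wz. \tag{1}$$

They are invariant under $z\to-z$, under $(x,y)\to(-x,-y)$ and under $(t,x)\to(-t,-x)$.

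The model of PK14, of the type introduced by Pfenniger (1984), has three components:

- a Plummer sphere with $GM=0.08$ and scale length 0.4;
- a Miyamoto–Nagai disc with $GM=0.72$ and scale lengths 3 and 1;
- a Ferrers bar with $GM=0.2$ and semi-axes $(a_1,a_2,a_3)=(1.5,6,0.6)$.

The pattern speed is $\Omega_b=0.054$. Lengths are in kpc and times in Myr. In this model

$$U_{1,2}=P+D+B_{1,2},\qquad W=P+D\,(1+3/\zeta)+B_3, \tag{2}$$

where $\zeta=(1+z^2)^{1/2}$ and

$$P=P(n)=0.08\,n^{-3/2},\quad n=0.16+x^2+y^2+z^2,\qquad D=0.72\,[x^2+y^2+(3+\zeta)^2]^{-3/2},$$

$$B_i=1.3125\int_0^\infty\Big[1-\sum_j\frac{x_j^2}{a_j^2+\lambda}\Big]_+^2\frac{d\lambda}{(a_i^2+\lambda)\prod_j(a_j^2+\lambda)^{1/2}} .$$

Here $[\,\cdot\,]_+$ denotes the positive part. No term in (2) increases with any $x_j^2$, and $P$ decreases strictly, so the model is centrally concentrated.

### 2.1 Orbits and their outlines

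We call a passage through $z=0$ a *node*, and the part of an orbit between successive nodes an *arch*. A passage through $y=0$ is a *crossing* and a zero of $\dot y$ is a *turning point*. A *swing* runs from a crossing to the next turning point.

Let $H_0$ be the supremum of $|z|$ over the crossings of an orbit, and $H_{\max}$ its supremum over the whole orbit. The side-on outline has a *waist* if $H_0<H_{\max}$. Drawn together with its symmetric counterparts, such an orbit has a lobe on each side of the centre and a dip between them. This is what we mean by a peanut outline. It includes both the "smile-frown" and the "$\infty$" shapes of PK14.

## 3 Where are the highest points of an orbit?

### 3.1 Successive arches

Consider a node at $t=t_0$, approached from above. We compare the motion at equal times before and after it by setting

$$x_\pm(s)=x(t_0\pm s),\qquad y_\pm(s)=y(t_0\pm s),\qquad z_\pm(s)=\mp z(t_0\pm s).$$

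The difference between the two restoring coefficients, taken at the same height, is

$$\delta W(s)=W(x_-,y_-,z_-)-W(x_+,y_+,z_-).$$

**Lemma 1.** *If $z_->0$ and $\delta W\ge0$ for $0<s\le S$, then on this interval*

$$\frac{z_+(s)}{z_-(s)}\ \ge\ 1+\frac1s\int_0^s\sigma(s-\sigma)\,\delta W(\sigma)\,d\sigma . \tag{3}$$

*Proof.* The ratio $\rho=z_+/z_-$ tends to 1 as $s\to0$, and the Wronskian $z_-^2\rho'$ tends to 0. From (1),

$$(z_-^2\rho')'=z_-^2\rho\,[\delta W+b\,(\rho^2-1)],$$

where $b\ge0$ is $z_-^2$ times a mean value of $F_{33}$. Integrating twice gives

$$\rho(s)-1=\int_0^sG(s,\sigma)\,[\delta W+c\,(\rho-1)]\,d\sigma,\qquad G=z_-^2(\sigma)\int_\sigma^s\frac{d\sigma'}{z_-^2(\sigma')},$$

with $c=\delta W+b\rho(\rho+1)$. The kernel $G$ is bounded and non-negative, and $c\ge0$ while $\rho>0$. All terms in the iterative solution of this Volterra equation are then non-negative, so $\rho-1\ge\int G\,\delta W\,d\sigma$. In particular $\rho$ never reaches zero.

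Finally, $z_-$ is concave and vanishes at 0, so $z_-(\sigma)/z_-(\sigma')\ge\sigma/\sigma'$ for $\sigma'\ge\sigma$. Hence $G\ge\sigma(s-\sigma)/s$. ∎

### 3.2 The wings of the X

In the rest of this section we take $\Omega_b=0$ and orbits in the plane $x=0$. The system has two degrees of freedom and is in general non-integrable.

**Theorem 1.** *Suppose that $y>0$ and $\dot y>0$ at a node, and that $y_-,z_->0$ for $0<s<S$. Then $y_+>y_-$ and $z_+>z_-$ for $0<s<S$. If $z_-(S)>0$, then also $z_+(S)>z_-(S)$.*

*Proof.* We have $y_+>y_-$ for small $s>0$. While this holds, $\delta W>0$, and Lemma 1 gives $z_+>z_-$. Therefore

$$(y_+'y_--y_+y_-')'=[U(y_-,z_-)-U(y_+,z_+)]\,y_+y_->0 .$$

This Wronskian starts at $2y\dot y>0$, so $y_+/y_-$ increases and cannot return to 1 before $s=S$. The last assertion is (3) at $s=S$. ∎

Now take an arch that contains no turning point, end points included, and let $\dot y>0$ on it. Each interior point with $y\ge0$ is mirrored, about the final node, into a point that is both higher and further out. By time reversal, the same happens about the initial node for the points with $y\le0$.

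Thus *an orbit can attain its greatest height only on an arch that contains a turning point*. If a bounded orbit does not attain $H_{\max}$, the statement applies to any orbit in its closure that does. No assumption has been made about energy, amplitude or regularity. This is why the $z$-maxima, which draw the wings of the X, are tied to the ends of the orbits.

### 3.3 The waist

**Theorem 2.** *Suppose that $W\ge U$ and $F_{23}\le KF_{22}$ for a constant $K$. Consider a bounded orbit with energy $E$ and $H_{\max}=Z>0$. Let $W_*$ be the supremum of $W$ on the set where $|z|\le Z$ and $U\le U(0,Z)$. If*

$$v^2\equiv2[E-\Phi(0,Z)]>KW_*Z^2, \tag{4}$$

*then the orbit has a waist.*

*Proof.* Suppose $H_0=Z$. A limit of crossings gives an orbit with $|z|\le Z$ at all times and, using the symmetries, $(y,z,\dot y,\dot z)=(0,Z,v,0)$ at $t=0$. Let $\tau$ be the time of its next node.

We use $J=\dot y\dot z+Uyz$, which is an integral of the isotropic harmonic oscillator (Fradkin 1965). Here $J(0)=0$ and

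$$\dot J=-(W-U)\,z\dot y+\dot U\,yz,\qquad \frac{d}{dt}\frac{\dot y}{z}=-\frac{J}{z^2}. \tag{5}$$

By (4), the inequality $y\dot y>K|z\dot z|$ holds for small $t>0$. While it holds during the descent,

$$\dot U=-2\,(F_{22}\,y\dot y-F_{23}|z\dot z|)<0 .$$

Then $W\le W_*$, $J$ decreases, and $\dot y/z\ge v/Z$. It follows that $|\dot z|=\int Wz\,dt\le W_*Zy/v$, and so

$$\frac{y\dot y}{|z\dot z|}\ge\frac{v^2}{W_*Z^2}>K .$$

The inequality therefore persists up to the node. There $J=\dot y\dot z<0$, so $\dot y>0$. Theorem 1 gives $|z(2\tau)|>Z$, a contradiction. ∎

Criterion (4) is sharp. In a spherical potential $K=1$, and equality holds for the circular orbit, which has no waist.

As an example, take $\Phi=\frac12v_0^2\ln(R_c^2+y^2+z^2/q^2)$ with $q\le1$ and $R_c>0$. Define the zero-velocity height $Z_E$ by $\Phi(0,Z_E)=E$, and put $\theta=Z^2/(q^2R_c^2+Z^2)$. Then $K=q^{-2}$ and $KW_*Z^2=v_0^2\theta/q^2$. By concavity of the logarithm,

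$$v^2=v_0^2\ln(1-\theta+\theta Z_E^2/Z^2)\ge v_0^2\,\theta\ln(Z_E^2/Z^2).$$

At every energy and core radius, therefore, all orbits with $0<H_{\max}<Z_E\,e^{-1/(2q^2)}$ have a waist. For $q=0.8$ this includes every orbit that stays below 45 per cent of the zero-velocity height.

## 4 Rotating bars

In a rotating bar the Coriolis force acts on the $y$-motion. In addition, a decrease of $|x|$ strengthens the vertical force and can offset an increase of $|y|$. We now bound both effects.

Consider a crossing with $z\ne0$ and $\dot y\ne0$. By the symmetries of (1) we may place it at $t=0$, with

$$z=h>0,\qquad \dot z\le0,\qquad \dot y>0 .$$

Let $\tau$ be the time of the next node. We assume the following up to the next crossing.

- **(A)** $h\le Z$, $|x|\le X$, $|x\dot x|\le\xi$ and $y\le Y_2$.
- **(B)** $\ddot y\ge-g_2$. During the swing, $2g_1(Y_1-y)\le\dot y^2\le\bar v^2$, with $0<g_1<g_2$ and $Y_1>0$.
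- **(C)** $\tau\le\tau_*$.
- **(D)** $F_{31}\le\Gamma yF_{32}$ wherever $|x|\le X$, $y_*\le y\le Y_2$ and $|z|\le Z$, with $y_*>0$.

As Section 5 shows, (B) and (C) follow from bounds on the forces and on the length of the swing. Put $T=(2Y_1/g_2)^{1/2}$ and

$$w(t)=\begin{cases}[2g_1Y_1-g_1(g_2-g_1)t^2]^{1/2}-g_1t,&t\le T,\\ -g_2(t-T),&t\ge T.\end{cases} \tag{6}$$

Values and slopes agree at $T$, so $w$ is decreasing and concave.

**Lemma 2.** *Under (B) the swing lasts at least a time $T$, and $\dot y\ge w(t)$ up to the next crossing. For $t\le T$ we have $y\ge w(0)\,t-g_1t^2/2$. After the swing we have $y\ge Y_1-g_2(t-T)^2/2$.*

*Proof.* Integrating $\ddot y\ge-g_2$ backwards from $t$ gives $y\le t\dot y+g_2t^2/2$. During the swing we combine this with $Y_1\le y+\dot y^2/(2g_1)$ and obtain

$$\dot y^2+2g_1t\,\dot y+g_1g_2(t^2-T^2)\ge0 .$$

Hence $\dot y$ cannot vanish before $T$, and for $t\le T$ it is at least the larger root, $w(t)$. For $t>T$ the bound follows from $\ddot y\ge-g_2$.

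While $y<Y_1$ on the swing, $(Y_1-y)^{1/2}$ decreases at a rate of at least $(g_1/2)^{1/2}$. This gives the first bound on $y$. The swing ends at $y\ge Y_1$ and $t\ge T$, which gives the second. ∎

Let $W_0=W(0,0,0)$ and choose a positive $\tau_0<\min\{T,\ \pi/(2\sqrt{W_0})\}$. Define

$$y_1=\min\Big\{w(0)\tau_0-\tfrac12g_1\tau_0^2,\ \ Y_1-\tfrac12g_2[2\tau_*-T]_+^2\Big\},\qquad I(s)=\int_{\tau_*-s}^{\tau_*+s}w\,dt .$$

**Theorem 3.** *Assume (A)–(D), and suppose that*

$$y_1-\tfrac12\Gamma X^2\ge y_*,\qquad I(s)\ge\Gamma\min\{2\xi s,\tfrac12X^2\}\quad(0\le s\le\tau_*). \tag{7}$$

*Then the arch through the crossing, or the next one, reaches the height $\kappa h$, where*

$$\kappa=\min\Big\{\frac1{\sin(\sqrt{W_0}\,\tau_0)},\ \ 1+\mu\int_0^{\tau_0}t\Big(1-\frac t{\tau_0}\Big)[y_*^2-\bar v^2t^2]_+\,dt\Big\}>1 . \tag{8}$$

*Here $\mu$ is the minimum of $F_{32}$ over $|x|\le X$, $|y|\le y_*$, $|z|\le Z$.*

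*Proof.* We use the notation of Section 3.1 with $t_0=\tau$.

Suppose first that $\tau<\tau_0$. Write $z_-=A\sin\varphi$ and $z_-'=\sqrt{W_0}\,A\cos\varphi$, with $\varphi(0)=0$. Since $W\le W_0$, we have $\varphi'\le\sqrt{W_0}$, and $A$ does not decrease while $z_-$ rises. The top of the arch is therefore at least $A(\tau)=h/\sin\varphi(\tau)\ge h/\sin(\sqrt{W_0}\,\tau_0)$.

Now let $\tau\ge\tau_0$. By Lemma 2, $y\ge y_1>0$ for $\tau_0\le t\le2\tau_*$, so the next crossing comes later than $2\tau_*$. For $0\le s\le\tau$, since $w$ decreases,

$$y_+-y_-\ge\int_{\tau-s}^{\tau+s}w\,dt\ge I(s),\qquad \tfrac12(x_-^2-x_+^2)\le\min\{2\xi s,\tfrac12X^2\}.$$

Put $y_c=y_+-\frac12\Gamma[x_-^2-x_+^2]_+$. By (7), $y_c\ge\max\{y_-,y_*\}$. We claim that

$$W(x_+,y_+,z_-)\le W(x_-,y_c,z_-).$$

This is immediate if $x_+^2\ge x_-^2$. Otherwise, join $(|x_-|,y_c)$ to $(|x_+|,y_+)$ along the curve $y+\Gamma x^2/2=\text{const}$. On it $x^2$ decreases, and (D) gives $dW=(\Gamma yF_{32}-F_{31})\,d(x^2)\le0$.

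With $t=\tau-s$ we have $0\le y_-\le\bar vt$, and therefore

$$\delta W\ge W(x_-,y_-,z_-)-W(x_-,y_c,z_-)\ge\mu\,[y_*^2-\bar v^2t^2]_+\ge0. \tag{9}$$

Lemma 1 at $s=\tau$ now yields

$$\frac{|z(2\tau)|}{h}\ge1+\int_0^{\tau_0}t\Big(1-\frac t{\tau_0}\Big)\,\delta W\,dt, \tag{10}$$

and (8) follows. ∎

The function $I$ is concave and $I(0)=0$. It is thus enough to check the second condition in (7) at $s=X^2/(4\xi)$ and at $s=\tau_*$.

## 5 The region of the vertical ILR

We now apply Theorem 3 to the model of PK14, with its actual bar strength and pattern speed.

**Theorem 4.** *In the model (2), consider a crossing at height $|z|=h>0$. Suppose that, from the previous crossing to the next one,*

$$x^2+\dot x^2\le0.15^2. \tag{11}$$

*(a) There is a constant $\kappa>1$, the same for all orbits, with the following property. If $h\le0.3$ and the turning points in this interval have $0.7\le|y|\le1.5$, then the orbit reaches the height $\kappa h$.*

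*(b) If $h\le0.2$, the turning points have $0.8\le|y|\le1$, and $|\dot y|\ge0.41$ at the crossing, then it reaches the height $1.05\,h$.*

*In both cases this happens within the interval or on the arch through the crossing.*

An orbit that meets these conditions at every crossing has $H_{\max}\ge\kappa H_0$. So does any population of such orbits, whatever its distribution function. For an orbit that meets them only during a sticky episode, the theorem applies to each crossing inside the episode.

The bounds enclose the orbits at the heart of the resonance. The half-length of x1 is 0.82 where x1v1 bifurcates and 0.96 where x1v2 bifurcates (Patsis & Harsoula 2018, table 1). PK14 give $x\approx0.093$ for the crossing of x1 at the first bifurcation. For x1v1 at $E_J=-0.42398$ they give $(x,z)\approx(0.104,0.159)$, for which the Jacobi integral implies $\dot y\approx0.47$.

### 5.1 Bounds on the forces

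Replacing $(36+\lambda)^{-1/2}$ by its upper bound $1/6$ makes the Ferrers integrals elementary. With $C=1.3125/6$, $b=1.5$ and $c=0.6$,

$$B_1\le\frac{2C}{b(b+c)}<0.1389,\qquad B_3\le\frac{2C}{c(b+c)}<0.3473,$$

$$-\frac{\partial B_3}{\partial (x^2)}\le\frac{4C}{bc(b+c)^2}<0.2205,\qquad -\frac{\partial B_3}{\partial (z^2)}\le\frac{4C(b+2c)}{3c^3(b+c)^2}<0.827 .$$

Also $-\partial B_3/\partial(y^2)\le B_3(0)/18<0.0193$. Since $(b^2+\lambda)(c^2+\lambda)\ge(\lambda+bc)^2$,

$$B_2\le1.3125\int_0^\infty\frac{d\lambda}{(36+\lambda)^{3/2}(\lambda+0.9)}=\frac{2.625}{\gamma^2}\Big[\frac1{2\gamma}\ln\frac{6+\gamma}{6-\gamma}-\frac16\Big]<0.0195,$$

where $\gamma^2=35.1$. At the origin Poisson's equation gives $B_1+B_2+B_3=35/72$, so $B_3(0)>0.3277$.

The disc contributes 0.045 to $W$ at the origin. The derivatives of this contribution are at most 0.0043 in magnitude with respect to $x^2$ or $y^2$, and at most 0.034 with respect to $z^2$.

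Write $W=P+N$ and $U=P+M$. For $|x|\le0.15$, $|y|\le1.5$ and $|z|\le0.31$ we have $D>\Omega_b^2$, and the estimates above give

$$0\le M\le0.028,\qquad 0.367-0.024y^2-0.87z^2\le N\le0.393, \tag{12}$$

$$N(x,y,z)\ge N(0,y,z)-0.0051. \tag{13}$$

By (11), we may take $X=0.15$ and $\xi=X^2/2$, and the Coriolis term satisfies $|2\Omega_b\dot x|\le0.0162$.

### 5.2 Existence of the waist

We normalise the crossing as in Section 4. We may assume $|z|\le0.31$ up to the next crossing, since otherwise the orbit has already exceeded $31h/30$. We treat separately the swings that end in $[Y_1,Y_2]=[0.7,1]$ and in $[1,1.5]$. The constants are collected in Table 1.

*Conditions (A) and (B).* By (12),

$$f(y)-0.0162\ \le\ -\ddot y\ \le\ f_0(y)+0.028y+0.0162, \tag{14}$$

where $f=yP(0.28+y^2)$ and $f_0=yP(0.16+y^2)$. The left side is positive on $[0.7,1.5]$. Hence there is only one turning point before the next crossing, and $y\le Y_2$.

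The function $f_0$ never exceeds 0.1925. It is below 0.177 for $y\ge0.4$ and below 0.076 for $y\ge0.9$. We may therefore take $g_2=0.22$. Integrating the right side of (14) gives

$$\dot y^2\le0.4-0.16\,(0.16+Y_2^2)^{-1/2}+0.028Y_2^2+0.0324Y_2,$$

which fixes $\bar v^2$.

The function $f$ has a single maximum. Its mean over $[y,Y_1]$ is therefore at least the smaller of $f(Y_1)$ and its mean over $[0,Y_1]$. These two numbers exceed 0.0828 and 0.0857 for $Y_1=0.7$, and 0.0552 and 0.0804 for $Y_1=1$. Subtracting 0.0162 gives $g_1$.

*Condition (C).* Suppose that $z>0$ on $[0,\tau_*]$, and let $\psi=\cos(\pi t/2\tau_*)$. Then

$$\int_0^{\tau_*}(\dot\psi^2-W\psi^2)\,dt=\int_0^{\tau_*}\Big(\dot\psi-\frac{\psi\dot z}{z}\Big)^2dt-\frac{\dot z(0)}{h}\ge0 .$$

So the mean of $W$ with weight $\psi^2$ is at most $(\pi/2\tau_*)^2$.

Since $\tau_*<T$, we have $0\le y\le\bar vt$ on this interval. The weighted mean of $y^2$ is then at most $m=(1/3-2/\pi^2)\,\bar v^2\tau_*^2$. By convexity of $P$ and (12), we reach a contradiction if

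$$P(0.1825+Z^2+m)+0.367-0.024m-0.87Z^2>(\pi/2\tau_*)^2. \tag{15}$$

Table 1 verifies (15) for $Z=0.3$.

*Condition (D).* Write $F_{31}=A_0+\beta_1$ and $F_{32}=A_0+\beta_2$. The common term $A_0\ge0.12\,(0.2725+y^2)^{-5/2}$ comes from the sphere and the disc. The terms from the bar obey $\beta_1\le0.2205$ and $\beta_1\le16\beta_2$, the latter because $(36+\lambda)/(2.25+\lambda)\le16$. Hence

$$F_{31}/F_{32}\le1+1.85\,(0.2725+y^2)^{5/2}.$$

This bound is convex in $y$. At $y=0.19$, $0.23$, $1$ and $1.2$ it is below 1.10, 1.12, 4.4 and 8.2 respectively. It is therefore below $5y$ on $[0.23,1]$ and below $8y$ on $[0.19,1.2]$. On $[1.2,1.5]$ we have $A_0>0.0118$, so

$$\frac{F_{31}}{F_{32}}\le\frac{A_0+\beta_1}{A_0+\beta_1/16}<9.1<8y .$$

*Condition (7).* Since $W_0\le1.643$, we may take $\tau_0=1.1$. Because $w$ is concave, the trapezoidal rule underestimates its integrals. For $I(1/2)$ we use the points $\tau_*$ and $\tau_*\pm\frac12$. For $I(\tau_*)$ we use $0$, $\tau_*-\frac12$, $\tau_*$, $T$ and $2\tau_*$.

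**Table 1.** Constants used in the proof of Theorem 4(a).

| End of the swing | 0.7–1.0 | 1.0–1.5 |
|---|---|---|
| $g_1$ | 0.066 | 0.039 |
| $\bar v^2$ | 0.312 | 0.410 |
| $T$ | 2.523 | 3.015 |
| $\tau_*$ | 2.15 | 2.30 |
| The two sides of (15) | 0.539 > 0.534 | 0.474 > 0.467 |
| $w(0)$ | 0.3040 | 0.2793 |
| $w(\tau_*-\frac12)$ | 0.1455 | 0.1646 |
| $w(\tau_*)$ | 0.0712 | 0.1119 |
| $w(\tau_*+\frac12)$ | −0.0280 | 0.0413 |
| Lower bound on $I(1/2)$ | 0.064 | 0.107 |
| Lower bound on $I(\tau_*)$ | 0.09 | 0.23 |
| $\Gamma$ | 5 | 8 |
| $\Gamma X^2/2$ | 0.0563 | 0.0900 |
| Lower bound on $y_1$ | 0.29 | 0.28 |
| $y_*$ | 0.23 | 0.19 |

Both conditions in (7) hold in both columns. This proves part (a). ∎

### 5.3 The depth of the waist

The constant (8) combines worst cases that cannot occur together, and here it exceeds 1 by less than one per cent. For a better estimate we bound the speed $u=|\dot z(\tau)|$ at the node. A star that descends near the centre is accelerated by a strong vertical force. A star that descends further out receives a large torque. The next lemma combines the two effects, in the way that vertical energy and angular momentum are combined in the third integral of a Stäckel potential.

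Put $v=\dot y(0)$, $y_0=y(\tau)$ and $\eta=4\Omega_bX$.

**Lemma 3.** *Suppose that $v>\eta$, and that $|x|\le X$, $0\le y\le y_0$ and $W-U\ge k>0$ during the descent. Let $k_e=k(v-\eta)/(v+\eta)$. Then, for every $d\ge0$,*

$$(y_0^2+d^2)\,u^2\ge h^2(v-\eta)^2+\int_0^h2z\min_{0\le y\le y_0}\big[d^2W(X,y,z)+2k_ey^2\big]\,dz. \tag{16}$$

*Proof.* Let $L=z\dot y-y\dot z$ and $e=2\Omega_b\int_0^t\dot xz\,dt$. Since $z$ decreases, integration by parts gives $|e|\le\eta h$.

The function $\Lambda=L+e+\eta h$ satisfies $\Lambda\ge L$, $\Lambda(0)=h(v+\eta)$ and $\dot\Lambda=(W-U)yz\ge0$. Therefore

$$\Lambda^2(\tau)-\Lambda^2(0)\ge2k\int_0^\tau Lyz\,dt=4k\int_0^hy^2z\,dz\equiv h^2Q .$$

As $\Lambda(\tau)\le y_0u+2\eta h$, we obtain

$$\frac{y_0^2u^2}{h^2}\ge\Big(\sqrt{(v+\eta)^2+Q}-2\eta\Big)^2\ge(v-\eta)^2+\frac{v-\eta}{v+\eta}\,Q .$$

The last step follows by differentiating with respect to $Q$. Adding $d^2$ times the inequality $u^2\ge\int_0^h2zW\,dz$ gives (16). ∎

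We now prove Theorem 4(b). Again we may assume $|z|\le0.31$.

With $Z=0.2$ and $\bar v^2=0.312$, inequality (15) holds for $\tau_*=1.92$, its two sides being 0.680 and 0.669. The swing lasts at least $(1.6/0.22)^{1/2}>2.69$, so the node lies on it.

For $0.62\le y\le1$ the right side of (14) decreases and is below 0.16. After the turning point we thus have $y\ge0.8-0.08(t-2.69)^2$ for as long as $y\ge0.62$. It follows that

$$y\ge\min\{y_0,0.62\}\qquad\text{for }\tau\le t\le4.17. \tag{17}$$

*Case $y_0\le0.62$.* Let $\overline W$ and $\overline N$ be the means of $W(0,y_0,z)$ and $N(0,y_0,z)$ over $[0,h]$, with weight $2z/h^2$. Then $\overline W\le P(0.16+y_0^2)+\overline N$. We also have $\eta=0.0324$, $(v-\eta)^2>0.1425$ and, by (12), $k=0.294$ and $k_e>0.25$.

If $y_0\le0.35$, then $y_0^2\overline W<0.114$. With $d=0$, (16) gives $u^2>1.25\,h^2\overline W$.

If $0.35\le y_0\le0.62$, take $d^2=0.32$. The tangent to $P$ at $n=0.36$ gives $P(n)\ge0.925-1.544\,n$. Since $1.544\,d^2<2k_e$, the terms in $y^2$ have a non-negative sum and may be dropped from (16). Using (13) and $h\le0.2$, we find

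$$\frac{u^2}{h^2\overline W}\ge\frac{(v-\eta)^2+0.32\,(0.607+\overline N)}{(y_0^2+0.32)\,[P(0.16+y_0^2)+\overline N]}. \tag{18}$$

To show that this exceeds a number greater than 1, it is enough to take the largest value $\overline N=0.393$. The numerator is then at least 0.4625. The denominator is convex in $y_0^2$ and is below 0.418 at both ends of the range. The ratio thus exceeds $1.05^2$.

With $\kappa=1.05$, and since $W$ decreases with height, in both ranges

$$u^2\ge\kappa^2h^2\overline W\ge\int_0^{\kappa h}2zW(0,y_0,z)\,dz .$$

By (12), $W(0,y_0,z)>0.49$ for $|z|\le0.22$. During the ascent, while $y\ge y_0$ and $|z|\le\kappa h$, we therefore have $\dot z^2\ge0.49\,(\kappa^2h^2-z^2)$. The height $\kappa h$ is reached by $t=1.92+\pi/1.4<4.17$, which is within the range of (17).

*Case $y_0>0.62$.* Now $\tau\ge0.62/\bar v>1.1$, so (9) and (10) hold, by the first column of Table 1. By (17), $y_+\ge0.62$. The difference of two values of $P$ shrinks when $z^2$ is added to both arguments, so the worst height is $z_-=0.2$. For $0\le t\le1$, using (13),

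$$\delta W\ge P(0.2225+0.312t^2)-P(0.5844)-0.0051\ge P(0.2225+0.312t^2)-0.185 .$$

The integrals over $[0,1]$ of $t$ and $t^2$ times $(0.2225+0.312t^2)^{-3/2}$ are elementary, and equal 2.411 and 1.387. Hence (10) gives

$$\frac{|z(2\tau)|}{h}\ge1+0.08\Big(2.410-\frac{1.388}{1.1}\Big)-0.185\Big(\frac12-\frac1{3.3}\Big)>1.05 .$$

This completes the proof of Theorem 4. ∎

If $v\ge0.47$, as for x1 and x1v1 at the resonance, the numerator of (18) exceeds 0.511 and the ratio exceeds $1.1^2$. For such crossings, the first case gives lobes at least 10 per cent higher than the crossing.

## 6 Discussion and Conclusions

The main result of this study is that, in the model of PK14, a peanut outline is forced by the dimensions of an orbit. Every orbit within the bounds of Theorem 4 has one, however chaotic it is. This separates two roles that are combined in orbital calculations. Stickiness keeps a chaotic orbit narrow, long and low. The outward decline of the vertical force then gives it its shape.

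Some confinement is necessary. At energies where the highest accessible point lies on the rotation axis, an orbit that is dense in its energy surface has $H_0=H_{\max}$.

In more detail:

1. The result needs no third integral, adiabatic invariant or weak-bar approximation. It treats quasi-periodic orbits, chaotic orbits near unstable periodic orbits, and hybrids of x1v1 and x1v2 in the same way. This accounts for the variety of peanut-supporting orbits found numerically.

2. A waist does not require the vertical 2:1 resonance. Theorem 2 gives one, at any energy, to all sufficiently low orbits in the symmetry plane. In the rotating model, the range of Theorem 4 starts at half-length 0.7 kpc, before x1v1 bifurcates at 0.82 kpc.

3. In the symmetry plane of any centrally concentrated non-rotating bar, the highest arch of every orbit contains a turning point of the motion along the bar. This gives an exact basis for the link between the wings of the X and the tips of the orbits, noted by PK14 and Parul et al. (2020).

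4. A sticky orbit can lose its waist only by violating one of the bounds. It must exceed the limit on its transverse motion, leave the range of lengths, or cross the centre too high.

5. Theorem 3 can be applied to other rotating triaxial models. It needs only bounds on the forces and on their first derivatives.

6. Our results concern outlines, and not isophotes or mass fractions. They do not determine how long an orbit remains sticky. Wide orbits, such as the one starting at $x=0.304$ in PK14, are not covered, nor are the high x1v1 orbits of the outer peanut. The proven depth is 5 per cent in the region of Theorem 4(b), but below one per cent in the larger region of Theorem 4(a). Both figures are lower bounds, and we do not expect them to be sharp.
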